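\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}

\title{Asymptotic Completeness for the Relativistic Boltzmann Equation\\ with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large time behavior of the relativistic Boltzmann equation in the whole space for initial data of any size. The data are only required to have finite mass, energy, entropy and first spatial moment of the energy. For a class of cross sections that includes hard balls, we prove that the global solutions of DiPerna--Lions type converge strongly in $L^1$ to solutions of the free transport equation, with no loss of mass. For hard balls the rate is $(\log t)^{-1/4}$, uniformly in the speed of light $c\ge1$. For the Newtonian equation we obtain the rate $1/\log t$ for all cut-off kernels with exponent $-2<\gamma\le 2$. We also show that for hard balls, relativistic or not, no rate faster than $1/\log t$ holds uniformly in this class of solutions.
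\end{abstract}

\section{Introduction}

The density $f(t,x,p)\ge0$ of a gas of identical relativistic particles, interacting through binary collisions, obeys
\begin{equation}\label{RB}
\partial_tf+\hat p\cdot\nabla_xf=\Q(f,f),\qquad t\ge0,\quad x,p\in\R^3 .
\end{equation}
Here $\hat p$ is the velocity of a particle with momentum $p$, and $\Q$ is the collision operator; both are defined below. A finite amount of gas released into empty space expands, and its collisions become rare. The problem of \emph{asymptotic completeness} asks whether the gas always ends up streaming freely. In other words, is there a function $f_+$ such that
\begin{equation}\label{AC}
f(t,x+t\hat p,p)\longrightarrow f_+(x,p)\quad\text{in }L^1(\R^3_x\times\R^3_p)\quad\text{as }t\to\infty\,?
\end{equation}
We give a positive answer with no assumption of smallness, regularity or symmetry.

\subsection{History}
For the Newtonian equation, Illner and Shinbrot \cite{IS} constructed global solutions near vacuum in 1984. Their large time behavior was studied by Hamdache \cite{Ham} and by Toscani \cite{Tos}, who showed that the limit need not be a Maxwellian. In 2016, Bardos, Gamba, Golse and Levermore \cite{BGGL} developed a scattering theory near traveling Maxwellians of small mass. For long range interactions, scattering was proved near vacuum by Luk \cite{Luk} and near traveling Maxwellians by He and Li \cite{HL}.

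In the relativistic case, solutions near vacuum were obtained by Glassey \cite{Gl} in 2006 for special cross sections. In 2007, Ha, Kim, Lee and Noh \cite{HKLN} proved \eqref{AC} for solutions which are assumed to decay uniformly in space and momentum. In 2010, Strain \cite{St} constructed small solutions with such decay, uniformly in the speed of light, under a restriction on the allowed collisions. Recently Hu, Liu, Peng and Zhou \cite{HLPZ} proved global well-posedness near vacuum for soft and hard potentials at critical transverse regularity, and Cao and Li \cite{CL} treated the coupling to Maxwell's equations. All of these results are perturbative or conditional.

For large data, global renormalized solutions were constructed by DiPerna and Lions \cite{DL} in 1989. Their theory was carried over to \eqref{RB} by Dudy\'nski and Ekiel-Je\.zewska \cite{DE} in 1992, and to hard interactions by Jiang \cite{Ji}. In a periodic box, the approach of these solutions to equilibrium was studied by Lions \cite{Li} and, in the relativistic case, by Andr\'easson \cite{An}. In the whole space, Perthame \cite{Pe} proved dispersive estimates for Newtonian kinetic equations. To our knowledge, \eqref{AC} has remained open for the solutions of \cite{DE,Ji}. The closest earlier works are \cite{HKLN} and \cite{St}, and our proof starts from the weight used in \cite{St}.

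\subsection{Notation}
The particles have unit mass, and the speed of light $c\ge1$ is a parameter. We write
\[
p_0=\sqrt{c^2+|p|^2},\qquad \hat p=\frac{c\,p}{p_0},\qquad E(p)=c\,(p_0-c).
\]
Thus $E$ is the kinetic energy. For two momenta $p,q$ we set
\begin{equation}\label{gs}
g^2=2(p_0q_0-p\cdot q-c^2),\qquad s=g^2+4c^2,\qquad v_c=\frac c4\,\frac{g\sqrt s}{p_0q_0}.
\end{equation}
The symbol $\iint$ denotes integration in $dx\,dp$ over $\R^3\times\R^3$, and $\|\cdot\|_1$ is the norm of $L^1(\R^3\times\R^3)$. We put $0\log0=0$.

\subsection*{Center-of-Momentum Collision Operator}
We use the representation from \cite{GLW,St}, in which $\Q=\Q_+-\Q_-$ and
\begin{align*}
\Q_+(f,h)&=\int_{\R^3\times\mathbb S^2}v_c\,\sigma(g,\theta)\,f(p')h(q')\,d\omega\,dq,\\
\Q_-(f,h)&=\int_{\R^3\times\mathbb S^2}v_c\,\sigma(g,\theta)\,f(p)h(q)\,d\omega\,dq .
\end{align*}
Here $\sigma\ge0$ is the cross section and $\theta$ is the scattering angle. The outgoing momenta are $q'=p+q-p'$ and
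\begin{equation}\label{post}
p'=\frac{p+q}2+\frac g2\left(\omega+\Big(\frac{p_0+q_0}{\sqrt s}-1\Big)\frac{(p+q)\cdot\omega}{|p+q|^2}\,(p+q)\right).
\end{equation}
They satisfy $E(p')+E(q')=E(p)+E(q)$. A \emph{collision invariant} is a linear combination of $1$, $p$ and $E(p)$, with coefficients that may depend on $(t,x)$.

The total cross section is $\bar\sigma(g)=\int_{\mathbb S^2}\sigma\,d\omega$. The loss term equals $\Q_-(f,f)=\nu f$, where the collision frequency $\nu$ is
\begin{equation}\label{nu}
\nu(t,x,p)=\int_{\R^3}K(p,q)f(t,x,q)\,dq,\qquad K(p,q)=v_c\,\bar\sigma(g).
\end{equation}

The value $c=\infty$ stands for the Newtonian Boltzmann equation. In that case
\[
\hat p=p,\quad \frac{p_0}c=1,\quad E(p)=\frac{|p|^2}2,\quad g=|p-q|,\quad v_\infty=\frac g2,\quad p'=\frac{p+q}2+\frac g2\,\omega .
\]

\section{Statement of the Main Results}

Let $f^\#(t,x,p)=f(t,x+t\hat p,p)$. A measurable function $f\ge0$ is a \emph{mild solution} of \eqref{RB} if, for almost every $(x,p)$, the functions $\Q_\pm^\#(f,f)(\cdot,x,p)$ are integrable on bounded time intervals and
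\begin{equation}\label{mild}
f^\#(t,x,p)=f_0(x,p)+\int_0^t\Q^\#(f,f)(\tau,x,p)\,d\tau\qquad\text{for all }t\ge0 .
\end{equation}
The renormalized solutions of \cite{DL,DE,Ji} are mild solutions.

We first recall how dispersion is measured when $c=\infty$. The function $|x-tp|^2$ is constant along characteristics and is also a collision invariant. The solutions of \cite{DL} therefore satisfy, for a constant $M$,
\begin{equation}\label{conf}
\iint f(t)\,|x-tp|^2\le M\qquad\text{for all }t\ge0 .
\end{equation}
For $c<\infty$ the substitute, which is the basis of the existence theorem in \cite{St}, is the identity
\begin{equation}\label{id}
\frac{p_0}c\,|x-t\hat p|^2+\frac{c^3t^2}{p_0}=\frac{p_0}c\,\big(|x|^2+c^2t^2\big)-2t\,x\cdot p .
\end{equation}
The first term on the left is constant along characteristics, and the right side is a collision invariant. The term $c^3t^2/p_0$ is neither. In \cite{St} it is controlled by excluding some of the collisions.

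We keep all collisions. The term $c^3t^2/p_0$ is a convex function of $p_0$, so it lies above each of its tangent lines, and a tangent line is a collision invariant. We use the tangent at the energy of a particle with velocity $x/t$. After dividing by $2t$ and shifting time, this leads to the weight
\begin{equation}\label{W}
W_c(t,x,p)=
\begin{cases}
cT\,p_0-x\cdot p-c\sqrt{c^2T^2-|x|^2},&|x|\le cT,\\[2pt]
(2|x|-cT)\,p_0-x\cdot p,&|x|>cT,
\end{cases}
\qquad T=1+t .
\end{equation}
We also set $W_\infty=|x-Tp|^2/(2T)$. The function $W_c$ is a collision invariant. We will see that it is non-negative and does not increase along characteristics, so it provides an a priori estimate.

\begin{definition}\label{adm}
A mild solution is \emph{admissible with bound $M$} if, for all $t\ge0$,
\[
\iint f(t)=\iint f_0,\qquad \iint f(t)\,\big(1+E+W_c(t)\big)\le M,\qquad \iint f(t)\log f(t)\le M .
\]
\end{definition}

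These conditions hold for the known large data solutions. Suppose that
\begin{equation}\label{N}
\mathcal N_c(f_0)=\iint f_0\,\Big(1+E(p)+|x||p|+|x|\min\{|x|,c\}+|\log f_0|\Big)<\infty .
\end{equation}
For fixed $c<\infty$ this says that $(1+|x|)p_0f_0$ and $f_0\log f_0$ are integrable. For $c=\infty$ it is the condition of \cite{DL}. We check in Appendix A that the construction of \cite{DL,DE,Ji} then yields admissible solutions with $M=3\mathcal N_c(f_0)$. For $c<\infty$, every mild solution with such data that has bounded energy and obeys the local conservation laws and the $H$-theorem is admissible as well.

\medskip
\noindent{\bf Hypothesis on the collision kernel:}
{\it There are constants $A_0>0$ and $b\ge1$ such that
\begin{equation}\label{hyp}
\bar\sigma(g)\le A_0\Big(g^{-b}+g+\frac{g^2}c\Big)\qquad\text{for all }g>0 .
\end{equation}
The cross section may depend on $c$. No lower bound is required. Hard balls, for which $\sigma$ is constant, satisfy \eqref{hyp} with $b=1$.}
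\medskip

From now on $A$ denotes a positive constant that may change from line to line. It may depend on $M$, $A_0$ and the fixed exponents, but never on $c$, on $t$ or on the particular solution.

\begin{theorem}[\bf Asymptotic Completeness]\label{T1}
Let $1\le c\le\infty$ and assume \eqref{hyp} with $1\le b<2$. Let $f$ be any admissible solution with bound $M$, where $M$ may be arbitrarily large. Then there is a unique $f_+\ge0$ in $L^1$ such that
\[
\|f^\#(t)-f_+\|_1\le\frac{A}{\big(\log(2+t)\big)^{\kappa}}\quad\text{for all }t\ge0,\qquad \kappa=\frac{2-b}{5-b}.
\]
In particular $\iint f_+=\iint f_0$. The constant $A$ depends only on $M$, $A_0$ and $b$.
\end{theorem}

In the Newtonian case, \eqref{conf} gives a faster rate and allows softer potentials.

\begin{theorem}[\bf Newtonian Case]\label{T2}
Let $c=\infty$ and assume \eqref{hyp} with $1\le b<3$. For every admissible solution with bound $M$ that satisfies \eqref{conf}, the conclusion of Theorem \ref{T1} holds with $\kappa=1$.
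\end{theorem}

The logarithm cannot be avoided.

\begin{theorem}[\bf Slow Scattering]\label{T3}
Let $\sigma\equiv1$. There are absolute constants $M,a,t_0>0$ with the following property. For every $1\le c\le\infty$ and every $t_*\ge t_0$ there is an admissible solution with bound $M$ and with smooth, compactly supported data, such that
\[
\sup_{t\ge t_*}\|f^\#(t)-f_+\|_1\ge\frac{a}{\log t_*}.
\]
When $c=\infty$ this solution also satisfies \eqref{conf}.
\end{theorem}

Because Theorem \ref{T1} is uniform in $c$, the limits $c\to\infty$ and $t\to\infty$ commute.

\begin{corollary}[\bf Newtonian Limit of Scattering States]\label{C1}
Let $f_n$ be admissible solutions with speeds of light $c_n\to\infty$, and let $f$ be an admissible solution with $c=\infty$. Assume that $M$, $A_0$ and $b<2$ are the same for all of them. If $\|f_n^\#(t)-f^\#(t)\|_1\to0$ uniformly on bounded time intervals, then
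\[
\sup_{t\ge0}\|f_n^\#(t)-f^\#(t)\|_1\to0\qquad\text{and}\qquad\|f_{n,+}-f_+\|_1\to0 .
\]
\end{corollary}

\begin{remark}
Theorem \ref{T1} has the conclusion of \cite{HKLN}, with a rate, but it does not assume any pointwise bound on the solution. Such bounds are not known for large data. Uniqueness is not known either, and it has recently been reported to fail for renormalized Newtonian solutions in a periodic box \cite{OAI}. Our theorems apply to each admissible solution separately.
\end{remark}

\begin{remark}
For $c=\infty$, the bound \eqref{conf} and the $H$-theorem make $f^\#(t)$ tight and uniformly integrable. The qualitative part of Theorem \ref{T2} is then not difficult. It may be known to experts, although we have not found it in the literature.

For $c<\infty$ neither property is available in advance. The weight \eqref{W} only confines $f^\#(t)$ to a region $|x|\lesssim t^{1/2}$. The entropy could then tend to $-\infty$ like $-\log t$, which leaves room for a fixed part of the mass to concentrate and collide forever. The main point of the proof is to exclude this. We show that the mass which has a collision after time $t$ contributes a positive multiple of $\log t$ to the entropy. The particles which have stopped colliding would have to compensate. They cannot, because their density is frozen at the time of their last collision.
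\end{remark}

\begin{remark}
The identity \eqref{id}, and the scaling of the weight that makes the estimates uniform in $c$, are taken from \cite{St}. There the identity is attributed to folklore and to Jiang. Inside the light cone, $W_c$ is the proper time of the observer with velocity $x/T$ multiplied by the kinetic energy that this observer measures. Its monotonicity is the familiar redshift in the Milne universe. The growth $t^{1/2}$ is the same as in the estimate of Illner--Rein \cite{IR} and Perthame \cite{Pe} for the Vlasov--Poisson system. The exponential form of the equation, used in Section \ref{S4}, is classical; see \cite{DL}.
\end{remark}

\begin{remark}
Some cases are not settled here. For $c<\infty$ we do not reach the softer cross sections $2\le b<3$, and we do not know the best exponent $\kappa$. By Theorem \ref{T3} it lies in $[1/4,1]$ for hard balls. We do not treat kernels without angular cut-off. The restriction $b<3$ in Theorem \ref{T2} is natural, since for $\bar\sigma=g^{-b}$ with $b\ge3$ the collision frequency of a traveling Maxwellian is not integrable in time. For the Landau equation in that regime, see \cite{ChL,XL}.
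\end{remark}

Section \ref{S3} contains the pointwise estimates. In Section \ref{S4} we prove Theorems \ref{T1} and \ref{T2}. In Section \ref{S5} we prove Corollary \ref{C1} and Theorem \ref{T3}. Appendix A verifies that the known solutions are admissible, and Appendix B lists cross sections that satisfy \eqref{hyp}.

\section{Algebraic Estimates independent of $c$}\label{S3}

Since $p_0=c+E/c$, we have $|p|^2=2E+E^2/c^2$. Hence, for $1\le c\le\infty$,
\begin{equation}\label{el}
|\hat p|\le|p|\le1+E(p),\qquad \frac{p_0}c\le1+E(p),\qquad E(p)\le\frac{|p|^2}2 .
\end{equation}
The map $p\mapsto\hat p$ is injective. Its differential has eigenvalues $c/p_0$, $c/p_0$ and $(c/p_0)^3$, so
\begin{equation}\label{jac}
dp=(p_0/c)^5\,d\hat p .
\end{equation}
Our first lemma bounds the kernel of the collision frequency \eqref{nu}.

\begin{lemma}\label{Lker}
For $1\le c\le\infty$ we have
\begin{equation}\label{vg}
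v_c\le\min\{g/2,\,c\},\qquad g^2\le4\,(1+E(p))(1+E(q)).
\end{equation}
Assume \eqref{hyp}, with $1\le b<2$ if $c<\infty$ and $1\le b<3$ if $c=\infty$. Then, with $\lambda=b-1$,
\begin{equation}\label{K}
K(p,q)\le A\Big(|p-q|^{-\lambda}+(1+E(p))(1+E(q))\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $c=\infty$ the claims follow from $g=|p-q|$ and $v_\infty=g/2$. Let $c<\infty$. The Cauchy--Schwarz inequality gives $c^2+|p||q|\le p_0q_0$. Therefore
\[
g^2\le s=2(p_0q_0-p\cdot q+c^2)\le4p_0q_0 .
\]
Inserting this in \eqref{gs} yields
\begin{equation}\label{vc}
v_c\le\frac{c\,g}{2\sqrt{p_0q_0}}\le\min\{g/2,\,c\}.
\end{equation}
Moreover
\[
g^2=s-4c^2\le4(p_0q_0-c^2)=4\Big(E(p)+E(q)+\frac{E(p)E(q)}{c^2}\Big).
\]
This proves \eqref{vg}. It follows that $v_c\,(g+g^2/c)\le\frac32g^2\le6(1+E(p))(1+E(q))$.

For the singular part we use a lower bound of Glassey and Strauss \cite{GS}, in the form given in \cite{St}:
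\[
g^2=2\,\frac{c^2|p-q|^2+|p\times q|^2}{p_0q_0+p\cdot q+c^2}\ge\frac{c^2|p-q|^2}{p_0q_0}.
\]
Since $1\le b<2$ and $c\le\sqrt{p_0q_0}$, this and \eqref{vc} give
\[
v_c\,g^{-b}\le\frac12\Big(\frac c{\sqrt{p_0q_0}}\Big)^{2-b}|p-q|^{1-b}\le\frac12\,|p-q|^{1-b}.\qedhere
\]
\end{proof}

Next we establish the properties of the weight \eqref{W}.

\begin{lemma}\label{LW}
Let $1\le c\le\infty$. On $t>-1$ the function $W_c$ is continuous and non-negative, and $W_c^\#$ is non-increasing in $t$. Furthermore
\begin{align}
W_c(0,x,p)&\le E(p)+3|x||p|+2|x|\min\{|x|,c\},\label{W0}\\
|x-t\hat p|&\le5\sqrt{1+t}\,\big(1+E(p)+W_c(t,x,p)\big)\qquad(t\ge0).\label{Wlow}
\end{align}
\end{lemma}

\begin{proof}
We assume $c<\infty$; the case $c=\infty$ follows by letting $c\to\infty$ at a fixed point $(t,x,p)$. The two formulas in \eqref{W} agree on $|x|=cT$, so $W_c$ is continuous.

We begin with the lower bound. Let $|x|\le cT$. By the inequality of arithmetic and geometric means,
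\[
c\sqrt{c^2T^2-|x|^2}\le\frac{p_0\,(c^2T^2-|x|^2)}{2cT}+\frac{c^3T}{2p_0}.
\]
Using \eqref{id} with $T$ in place of $t$, we obtain
\begin{equation}\label{Win}
W_c\ge\frac1{2T}\Big(\frac{p_0}c\big(|x|^2+c^2T^2\big)-2T\,x\cdot p-\frac{c^3T^2}{p_0}\Big)
=\frac{p_0}{c}\,\frac{|x-T\hat p|^2}{2T}\ge\frac{|x-T\hat p|^2}{2T}.
\end{equation}
Now let $|x|>cT$ and put $T_1=|x|/c>T$. Applying \eqref{Win} with $T_1$ in place of $T$ gives
\[
W_c=(cT_1p_0-x\cdot p)+c\,(T_1-T)\,p_0\ge\frac{|x-T_1\hat p|^2}{2T_1}+c^2(T_1-T).
\]
Hence $W_c\ge0$ and $T_1-T\le c\,(T_1-T)\le W_c$. Since $|\hat p|\le c$,
\[
|x-T\hat p|\le\sqrt{2(T+W_c)W_c}+W_c .
\]
In both regions, therefore, $|x-T\hat p|\le\sqrt{2TW_c}+3W_c$. For $T\ge1$ this is at most $4\sqrt T(1+W_c)$. Adding $|\hat p|\le1+E$ proves \eqref{Wlow}.

We turn to the monotonicity. Note that $cp_0-\hat p\cdot p=c^3/p_0$. For $|x|<cT$,
\[
(\partial_t+\hat p\cdot\nabla_x)W_c=\frac{c^3}{p_0}-\frac{c^2}{p_0}\,\frac{cTp_0-x\cdot p}{\sqrt{c^2T^2-|x|^2}}
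=-\frac{c^2\,W_c}{p_0\sqrt{c^2T^2-|x|^2}}\le0 .
\]
For $|x|>cT$,
\[
(\partial_t+\hat p\cdot\nabla_x)W_c=2c\,\frac{x\cdot p}{|x|}-cp_0-\frac{c|p|^2}{p_0}\le-\frac c{p_0}\,(p_0-|p|)^2\le0 .
\]
A characteristic crosses the cone $|x|=cT$ at most once, because $|\hat p|<c$. By continuity, $W_c^\#$ is non-increasing.

Finally let $t=0$. If $|x|\le c$, then
\[
W_c=E-x\cdot p+c^2-c\sqrt{c^2-|x|^2}\le E+|x||p|+|x|^2 .
\]
If $|x|>c$, then $p_0\le c+|p|$ gives $W_c\le2c|x|+3|x||p|$. This proves \eqref{W0}.
\end{proof}

We will bound entropies from below with the following form of Gibbs' inequality.

\begin{lemma}\label{LG}
Let $h,\Lambda,V$ be non-negative measurable functions on $\R^3\times\R^3$, finite almost everywhere, with $h=0$ where $\Lambda=0$. Suppose that $d=\iint h$, $Z=\iint\Lambda e^{-V}$ and $\iint hV$ are finite, and that $d>0$. Then the negative part of $h\log(h/\Lambda)$ is integrable, and
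\[
\iint h\log\frac h\Lambda\ \ge\ d\log\frac dZ-\iint hV .
\]
\end{lemma}

\begin{proof}
We have $Z>0$ because $d>0$. Take $k=d\,\Lambda e^{-V}/Z$ in the elementary inequality
\begin{equation}\label{xlogx}
h\log(h/k)\ge h-k
\end{equation}
and integrate. The right side has integral zero.
\end{proof}

\section{Scattering uniformly for $c\ge1$}\label{S4}

Near vacuum one bounds the time integral of the collision frequency along every characteristic. For large solutions we can bound it on average over the characteristics, using only the mass and the energy. Define
\begin{equation}\label{Lam}
\Lambda(t,x,p)=\int_t^\infty\nu^\#(\tau,x,p)\,d\tau .
\end{equation}

\begin{lemma}\label{Lnu}
Assume \eqref{K} with $0\le\lambda<2$, and suppose that $\iint f(t)(1+E)\le M$ for all $t$. Then, for $0<R\le t$,
\[
\iint\Lambda(t,x,p)\,e^{-|x|/R-E(p)}\le A\,t\,\Big(\frac Rt\Big)^{3-\lambda}.
\]
\end{lemma}

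\begin{proof}
Fix $\tau\ge t$ and put $r=R/\tau\le1$. The substitution $y=x+\tau\hat p$ gives
\[
\iint\nu^\#(\tau)\,e^{-|x|/R-E}=\int_{\R^6}f(\tau,y,q)\Big(\int_{\R^3}K(p,q)\,G_y(p)\,dp\Big)dy\,dq,
\]
where $G_y(p)=\exp\big(-|y-\tau\hat p|/R-E(p)\big)\le1$. By \eqref{el} and \eqref{jac},
\[
\int(1+E)\,G_y\,dp\le\sup_{E\ge0}\big\{(1+E)^6e^{-E}\big\}\int_{\R^3}e^{-|y-\tau v|/R}\,dv\le A\,r^3 .
\]
For the singular part of $K$ we split at $|p-q|=r$:
\[
\int|p-q|^{-\lambda}G_y\,dp\le\int_{|p-q|\le r}|p-q|^{-\lambda}dp+r^{-\lambda}\int G_y\,dp\le A\,r^{3-\lambda}.
\]
Thus $\int K\,G_y\,dp\le A\,r^{3-\lambda}(1+E(q))$, and
\[
\iint\nu^\#(\tau)\,e^{-|x|/R-E}\le A\,(R/\tau)^{3-\lambda}.
\]
Since $3-\lambda>1$, we may integrate this over $\tau\ge t$.
\end{proof}

The next theorem is the core of the paper. It shows that a solution scatters as soon as $f^\#$ spreads slowly enough in $x$.

\begin{theorem}\label{Tabs}
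Let $1\le c\le\infty$, $0\le\lambda<2$ and $0\le\alpha<1$, and suppose that
\[
\delta=(1-\alpha)(3-\lambda)-1>0 .
\]
Assume \eqref{K}. Let $f$ be a mild solution with constant mass such that
\begin{equation}\label{H}
\iint f(t)(1+E)\le M,\qquad\iint f(t)\log f(t)\le M,\qquad\iint f^\#(t)\,|x|\le M\,t^\alpha ,
\end{equation}
the first two for $t\ge0$ and the third for $t\ge1$. Then there is $f_+\ge0$ in $L^1$ such that
\[
\|f^\#(t)-f_+\|_1\le A\,\big(\log(2+t)\big)^{-\kappa}\quad\text{for all }t\ge0,\qquad\kappa=\frac{\delta}{\delta+3\alpha}.
\]
\end{theorem}

\begin{proof}
The map $(x,p)\mapsto(x+t\hat p,p)$ preserves Lebesgue measure. So $f^\#(t)$ has the same mass, energy and entropy as $f(t)$.

\medskip
\emph{Step 1. The particles which have stopped colliding.}
Lemma \ref{Lnu} with $R=t^\alpha$ gives
\begin{equation}\label{Z}
\iint\Lambda(t)\,e^{-|x|/t^\alpha-E}\le A\,t^{-\delta}\qquad(t\ge1).
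\end{equation}
In particular $\Lambda(1,x,p)$ is finite for almost every $(x,p)$. For $t\ge1$ we split
\[
f^\#=\phi+\psi,\qquad\phi=f^\#e^{-\Lambda},\qquad\psi=f^\#\big(1-e^{-\Lambda}\big).
\]
One may think of $\phi(t)$ as the density of the particles that never collide after time $t$.

For almost every $(x,p)$, both $f^\#$ and $\Lambda$ are locally absolutely continuous in $t\ge1$. By \eqref{mild} and \eqref{Lam},
\[
\partial_t\phi=\big(\Q_+^\#-\nu^\#f^\#\big)e^{-\Lambda}+\nu^\#f^\#e^{-\Lambda}=\Q_+^\#\,e^{-\Lambda}\ge0 .
\]
Thus $\phi(t)$ increases to a limit $f_+$, and $\iint f_+\le\iint f_0$. Since the mass is constant, the function
\[
\mu(t)=\iint\psi(t)=\iint f_0-\iint\phi(t)
\]
is non-increasing, with values in $[0,M]$. Moreover
\begin{equation}\label{2mu}
\|f^\#(t)-f_+\|_1\le\iint\psi(t)+\iint\big(f_+-\phi(t)\big)\le2\mu(t).
\end{equation}
It remains to estimate $\mu(t)$.

\medskip
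\emph{Step 2. The entropy of the particles which still collide.}
We have $\phi\le f^\#$ and $\psi\le\Lambda f^\#$. Consequently
\begin{equation}\label{split}
f^\#\log f^\#=\phi\log f^\#+\psi\log f^\#\ \ge\ \phi\log\phi+\psi\log\frac\psi\Lambda .
\end{equation}
Apply Lemma \ref{LG} with $h=\psi(t)$ and $V=|x|/t^\alpha+E$. By \eqref{H} we have $\iint\psi V\le2M$. Using \eqref{Z} and $\mu\log\mu\ge-1$, we find
\[
\iint\psi\log\frac\psi\Lambda\ \ge\ \mu\log\frac{\mu\,t^\delta}{A}-2M\ \ge\ \delta\,\mu(t)\log t-A .
\]
This is trivially true if $\mu(t)=0$. We will see in Step 3 that the negative part of $\phi\log\phi$ is integrable. So we may integrate \eqref{split}, and the entropy bound in \eqref{H} yields
\begin{equation}\label{key}
\delta\,\mu(t)\log t\le A-\iint\phi(t)\log\phi(t)\qquad(t\ge1).
\end{equation}

\medskip
\emph{Step 3. The entropy of the free particles.}
Let $t\ge1$, and let $h$ be any measurable function with $0\le h\le f^\#(t)$ and $d=\iint h>0$. Use Lemma \ref{LG} with $\Lambda$ replaced by $1$ and with $V=d\,(|x|/t^\alpha+|p|)$. Then $Z=(8\pi)^2\,t^{3\alpha}d^{-6}$. By \eqref{el} and \eqref{H}, $\iint hV\le2Md$. Hence the negative part of $h\log h$ is integrable, and
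\begin{equation}\label{piece}
\iint h\log h\ \ge\ -3\alpha\,d\log t+7\,d\log d-A\,d .
\end{equation}
This also holds for $d=0$.

If $\alpha=0$, we take $h=\phi(t)$. Then \eqref{key} gives $\mu(t)\le A/\log t$, which is the required bound with $\kappa=1$.

Suppose now that $\alpha>0$. The choice $h=\phi(t)$ would lose a full multiple of $\log t$. Instead we sort the free particles by the time of their last collision. Put $t_j=e^j$, $\mu_j=\mu(t_j)$ and
\[
h_0=\phi(t_0),\qquad h_j=\phi(t_j)-\phi(t_{j-1})\quad(j\ge1),\qquad d_j=\iint h_j .
\]
By Step 1,
\[
0\le h_j\le f^\#(t_j),\qquad\sum_{j\ge0}d_j\le M,\qquad d_j=\mu_{j-1}-\mu_j\quad(j\ge1).
\]
Fix $n\ge1$. Since $\phi(t_n)=h_0+\dots+h_n$,
\[
\phi(t_n)\log\phi(t_n)=\sum_{j=0}^nh_j\log\phi(t_n)\ge\sum_{j=0}^nh_j\log h_j .
\]
We apply \eqref{piece} to each $h_j$ at its own time $t_j$. By \eqref{xlogx} with $k=1/(n+1)$,
\[
\sum_{j=0}^nd_j\log d_j\ge-M\log(n+1)-1 .
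\]
We conclude that
\begin{equation}\label{free}
-\iint\phi(t_n)\log\phi(t_n)\le3\alpha\sum_{j=1}^nj\,d_j+A\log(n+1).
\end{equation}

\medskip
\emph{Step 4. A discrete Gronwall inequality.}
Let $Y_n=\mu_0+\dots+\mu_{n-1}$. Summation by parts gives $\sum_{j=1}^nj\,d_j=Y_n-n\mu_n$. Combining \eqref{key} at $t=t_n$ with \eqref{free}, we obtain
\[
(\delta+3\alpha)\,n\mu_n\le3\alpha\,Y_n+A\log(n+1).
\]
In terms of $\kappa\in(0,1)$, this reads
\begin{equation}\label{rec}
n\mu_n\le(1-\kappa)\,Y_n+A\log(n+1).
\end{equation}
Since $Y_{n+1}=Y_n+\mu_n$, it follows that
\[
Y_{n+1}\le\Big(1+\frac{1-\kappa}n\Big)Y_n+A\,\frac{\log(n+1)}n .
\]
The products $P_n=\prod_{j=1}^{n-1}\big(1+(1-\kappa)/j\big)$ satisfy $A^{-1}n^{1-\kappa}\le P_n\le A\,n^{1-\kappa}$. Divide by $P_{n+1}$ and sum to get
\[
\frac{Y_n}{P_n}\le Y_1+A\sum_{j\ge1}\frac{\log(j+1)}{j^{2-\kappa}}\le A .
\]
Thus $Y_n\le A\,n^{1-\kappa}$, and \eqref{rec} gives $\mu_n\le A\,n^{-\kappa}$. As $\mu$ is non-increasing, $\mu(t)\le A(\log t)^{-\kappa}$ for all $t\ge e$.

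For both $\alpha=0$ and $\alpha>0$, the theorem now follows from \eqref{2mu} when $t\ge e$. When $t\le e$ it follows from $\|f^\#(t)-f_+\|_1\le2M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{Lker}, \eqref{K} holds with $\lambda=b-1$. By \eqref{Wlow} and Definition \ref{adm}, for $t\ge1$,
\[
\iint f^\#(t)\,|x|=\iint f(t)\,|x-t\hat p|\le5M\sqrt{1+t}\le8M\,t^{1/2}.
\]
So \eqref{H} holds with $\alpha=1/2$ and with $8M$ in place of $M$. Then $\delta=(2-b)/2>0$, and Theorem \ref{Tabs} applies with $\kappa=(2-b)/(5-b)$. The function $f_+$ is the $L^1$ limit of $f^\#(t)$. It is therefore unique and has the mass of $f_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Again \eqref{K} holds with $\lambda=b-1$. By \eqref{conf} and the Cauchy--Schwarz inequality, \eqref{H} holds with $\alpha=0$. Then $\delta=3-b>0$, and Theorem \ref{Tabs} applies with $\kappa=1$.
\end{proof}

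\section{Newtonian Limit and Slow Scattering}\label{S5}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $t\ge t_1>0$. By Theorem \ref{T1}, applied to $f_n$ and to $f$ at the times $t$ and $t_1$,
\[
\|f_n^\#(t)-f^\#(t)\|_1\le\|f_n^\#(t_1)-f^\#(t_1)\|_1+A\,\big(\log(2+t_1)\big)^{-\kappa}.
\]
The constant does not depend on $n$. Together with the convergence on $[0,t_1]$, this gives
\[
\limsup_{n\to\infty}\ \sup_{t\ge0}\|f_n^\#(t)-f^\#(t)\|_1\le A\,\big(\log(2+t_1)\big)^{-\kappa}.
\]
Now let $t_1\to\infty$. The supremum on the left also bounds $\|f_{n,+}-f_+\|_1$.
\end{proof}

The solution in Theorem \ref{T3} is a small and very cold cloud. After rescaling, its evolution is governed by \eqref{RB} with a very large speed of light. We therefore need a local solution whose properties are uniform as $c\to\infty$. Local solutions of this kind were constructed in a periodic box by Calogero \cite{Ca}. We give a direct argument, using the standard device of a weight that weakens in time.

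\begin{lemma}\label{Lloc}
Let $\sigma\equiv1$. There are constants $\tau_0\in(0,1)$, $a_0>0$, $c_0\ge1$ and a smooth function $k_0\ge0$, supported in $\{|x|\le1,\ |p|\le1\}$, with the following property. For each $c_0\le c\le\infty$, equation \eqref{RB} has a mild solution $k$ on $[0,2\tau_0]$ with data $k_0$ such that
\[
0\le k\le A\,e^{-|x|-E(p)},\qquad\|k^\#(2\tau_0)-k^\#(\tau_0)\|_1\ge a_0 .
\]
\end{lemma}

\begin{proof}
Let $k_0=\chi(x)\chi(p)$, where $\chi$ is smooth, positive in the open unit ball and zero outside it. For $L\ge2$ and $0\le t\le1/L$, define
\[
\rho(t,x,p)=\exp\big(-|x|-(2-Lt)(1+E(p))\big).
\]
By \eqref{el}, $\partial_t\rho^\#\ge(L-1)(1+E)\rho^\#$. Conservation of energy gives $\rho(p')\rho(q')=\rho(p)\rho(q)$. With \eqref{vg} and \eqref{el}, this implies $\Q_\pm(\rho,\rho)\le A(1+E)\rho$, where $A$ is independent of $L$ and $c$. Therefore
\[
\int_0^t\Q_\pm^\#(\rho,\rho)\,d\tau\le\frac{A}{L-1}\,\rho^\#(t).
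\]
Also $\sup k_0/\rho(0)$ is bounded uniformly in $c$, by \eqref{el}. If $L$ is a sufficiently large absolute constant, the map
\[
k^\#\longmapsto k_0+\int_0^t\big\{\Q_+(|k|,|k|)-\Q_-(k,|k|)\big\}^\#\,d\tau
\]
is thus a contraction on the ball of radius $2\sup k_0/\rho(0)$ for the norm $\sup|k|/\rho$. Along each characteristic the fixed point solves a linear equation with a non-negative source. So it is non-negative and solves \eqref{RB}. It satisfies the stated pointwise bound. Since $k_0$ is Lipschitz and compactly supported, \eqref{mild} also gives
\begin{equation}\label{close}
\iint(1+E)\,|k(t)-k_0|\le A\,t .
\end{equation}

For the lower bound, let $\varphi(p)=\min\{1,(|p|-1)_+\}$. The weak form of the collision operator gives $\frac d{dt}\iint k^\#\varphi=I_c(k(t))$, where
\[
I_c(k)=\int v_c\,k(x,p)\,k(x,q)\,\big(\varphi(p')-\varphi(p)\big)\,d\omega\,dq\,dp\,dx .
\]
We have $I_\infty(k_0)>0$. Indeed $\varphi$ vanishes on the support of $\chi$, while two orthogonal momenta of length close to $1$ can produce $|p'|$ close to $\sqrt2$. By \eqref{gs}, \eqref{post} and dominated convergence, $I_c(k_0)\to I_\infty(k_0)$ as $c\to\infty$. By \eqref{vg}, \eqref{close} and the pointwise bound on $k$,
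\[
|I_c(k(t))-I_c(k_0)|\le A\,t .
\]
Hence $I_c(k(t))\ge\frac12I_\infty(k_0)$ for $c\ge c_0$ and $t\le2\tau_0$, provided that $c_0$ is large and $\tau_0\le1/(2L)$ is small. As $|\varphi|\le1$, the lemma follows with $a_0=\frac12\tau_0I_\infty(k_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $t_*\ge\max\{3,c_0\}$, and set
\[
r=(\log t_*)^{-1/2},\qquad u=\frac{\tau_0\,r}{t_*}.
\]
Then $r,u\le1$ and $c/u\ge c_0$. Let $k$ be the solution from Lemma \ref{Lloc} with speed of light $c/u$. Define
\[
f(t,x,p)=\frac1{r\,u^3}\,k\Big(\frac{ut}r,\frac xr,\frac pu\Big),\qquad0\le t\le2t_* .
\]
The quantities $\hat p$, $v_c$, $p'$ and $q'$ are homogeneous of degree one in $(p,q,c)$. It follows that $f$ solves \eqref{RB} with $\sigma\equiv1$ and speed of light $c$.

The mass of $f$ is $r^2\iint k_0$, and $f\le A\,r^{-1}u^{-3}$. So
\[
\iint f(t)\log f(t)\le A\,r^2\log\big(A\,r^{-1}u^{-3}\big)\le A\,r^2\log t_*=A .
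\]
The data are supported in $\{|x|\le1,\ |p|\le1\}$. Because $k$ decays rapidly, $f$ satisfies the local conservation laws. If $c<\infty$, Lemma \ref{Lcons} and \eqref{W0} give $\iint f(t)(1+E+W_c(t))\le A$. If $c=\infty$, the same bound and \eqref{conf} follow from the conservation of the mass, the energy and $\iint f|x-tp|^2$.

We continue $f$ beyond the time $2t_*$ by Proposition \ref{Pex}. The result is admissible with an absolute bound $M$. Finally,
\[
\|f^\#(2t_*)-f^\#(t_*)\|_1=r^2\,\|k^\#(2\tau_0)-k^\#(\tau_0)\|_1\ge\frac{a_0}{\log t_*}.
\]
By the triangle inequality, the theorem holds with $a=a_0/2$.
\end{proof}

\appendix
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}
\section*{Appendix A: Admissibility of the known solutions}

We say that $f$ obeys the \emph{local conservation laws} from time $t_1$ on if, for all later times $t$,
\begin{equation}\label{loc}
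\iint f(t)\,\varphi(t)-\iint f(t_1)\,\varphi(t_1)=\int_{t_1}^t\iint f\,(\partial_\tau+\hat p\cdot\nabla_x)\varphi\ d\tau
\end{equation}
for every collision invariant $\varphi$ whose coefficients are smooth and compactly supported in $x$.

\begin{lemma}\label{Lcons}
Let $c<\infty$ and $t_1\ge0$. Suppose that $f\ge0$ has bounded mass and energy and obeys \eqref{loc}. Then the mass and the energy are constant, and
\[
\iint f(t)\,W_c(t)\le\iint f(t_1)\,W_c(t_1)\qquad(t\ge t_1).
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
\zeta_R(t,x)=\zeta\Big(\frac{\sqrt{1+|x|^2}+ct}{R}\Big).
\]
Since $|\hat p|<c$, the function $(\partial_t+\hat p\cdot\nabla_x)\zeta_R$ is non-positive. It tends to zero uniformly as $R\to\infty$. Taking $\varphi=\zeta_R$ and $\varphi=E\zeta_R$ proves the conservation of mass and energy.

Let $W^\epsilon$ be a mollification of $W_c$ in $(t,x)$ at a scale $\epsilon<1$. It is a collision invariant with smooth coefficients. By Lemma \ref{LW}, $W^\epsilon\ge0$ and $(\partial_t+\hat p\cdot\nabla_x)W^\epsilon\le0$. So the right side of \eqref{loc} is non-positive for $\varphi=W^\epsilon\zeta_R$. The coefficients of $W^\epsilon$ converge locally uniformly to those of $W_c$. We let $\epsilon\to0$, and then $R\to\infty$ by monotone convergence.
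\end{proof}

We now recall the existence theorem. It is due to DiPerna and Lions \cite{DL} for $c=\infty$, and to Dudy\'nski and Ekiel-Je\.zewska \cite{DE} and Jiang \cite{Ji} for $c<\infty$. Assume \eqref{hyp} with $b<3$, and assume that, as $g\to\infty$,
\begin{equation}\label{grow}
\bar\sigma(g)=o(g^2)\ \text{ if }c<\infty,\qquad\bar\sigma(g)=o(g)\ \text{ if }c=\infty .
\end{equation}
Then for $f_0\ge0$ satisfying \eqref{N} there is a global mild solution $f\in C([0,\infty);L^1)$. It is obtained through weak $L^1$ limits, at each fixed time, of non-negative solutions of
\begin{equation}\label{app}
\partial_tf_n+\hat p\cdot\nabla_xf_n=\Big(1+\frac1n\int f_n\,dp\Big)^{-1}\Q_n(f_n,f_n).
\end{equation}
Here $\Q_n$ has a truncated cross section, and the data are truncations and regularizations of $f_0$. We choose these so that their entropies converge, and so that they converge in $L^1$ with each of the moment weights in \eqref{N}. The solutions of \eqref{app} have integrable collision terms. They obey the conservation laws and the $H$-theorem, since the factor in front of $\Q_n$ depends only on $(t,x)$.

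\begin{proposition}\label{Pex}
Under these assumptions, let $f$ be a solution obtained in this way from data prescribed at a time $t_1\ge0$. Then the mass of $f$ is constant. For $t\ge t_1$, each of
\[
\iint f(t)\,E,\qquad\iint f(t)\,W_c(t),\qquad\iint f(t)\log f(t)
\]
is at most its value at $t_1$. If $c=\infty$, so is $\iint f(t)|x-tp|^2$. In particular, for $t_1=0$ the solution is admissible with $M=3\mathcal N_c(f_0)$, and it satisfies \eqref{conf} if $c=\infty$.
\end{proposition}

\begin{proof}
These statements hold for each $f_n$. For the weight $W_c$ with $c<\infty$ this is Lemma \ref{Lcons}. For $c=\infty$ it follows from the exact conservation of $\iint f_n|x-tp|^2$ and of $\iint f_n|x-Tp|^2$, as in \cite{DL}.

Integrals against non-negative weights are lower semicontinuous under weak $L^1$ convergence of non-negative functions. So the moment bounds pass to the limit. By \eqref{el} and \eqref{Wlow}, $\iint f_n(t)(|x|+|p|)$ is bounded in $n$ for each $t$. Hence the mass passes to the limit, and so does $\iint f_n(t)V$ with $V=(|x|+|p|)^{1/2}$. The functional
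\[
h\longmapsto\iint\big(h\log h+hV-h+e^{-V}\big)
\]
has a non-negative convex integrand, and is therefore weakly lower semicontinuous. This gives the entropy inequality. The value of $M$ follows from \eqref{W0}.
\end{proof}

\section*{Appendix B: Examples of cross sections}

The physical cross sections below are described in \cite{GLW} and in \cite[Appendix B]{St}. In each formula $\beta\ge0$ is integrable over the sphere.

\subsubsection*{Hard balls}
Here $\sigma$ is constant. Both \eqref{hyp}, with $b=1$, and \eqref{grow} hold. Thus all data satisfying \eqref{N} have a global admissible solution, and each such solution scatters at the rate $(\log t)^{-1/4}$. The same is true for every bounded cross section.

\subsubsection*{Israel particles and Maxwell particles}
These have $\sigma=\beta(\theta)\,g^{-1}(1+g^2/c^2)^{-1}$ and $\sigma=\beta(\theta)\,g^{-1}$, respectively. Again $b=1$, and $A_0$ does not depend on $c$.

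\subsubsection*{Power laws with angular cut-off}
Let $\sigma=g^{\gamma-1}\beta(\theta)$, which corresponds to the Newtonian kernel $\frac12|p-q|^\gamma\beta(\theta)$. Then $b=\max\{1,1-\gamma\}$. Theorem \ref{T1} covers $-1<\gamma\le2$ uniformly in $c$, and $-1<\gamma\le3$ for each fixed $c<\infty$. Theorem \ref{T2} covers $-2<\gamma\le2$. Condition \eqref{grow} excludes only the upper endpoints, namely $\gamma=3$ for $c<\infty$ and $\gamma=2$ for $c=\infty$. There our results apply to any admissible solution, but we do not claim that one exists.

\end{document}
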